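\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{Cor}[Lem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Lem]{Definition}
\newtheorem{Exa}[Lem]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\fl}{{\rm Fl}}
\newcommand{\Hess}{{\rm Hess}}

\begin{document}

\title{Reconstructing plane curves of large degree \\ from their inflection lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the families of smooth plane curves that are not determined by their inflection lines. In every degree $d$, the pairs of smooth curves with the same inflection lines and with $s$ common inflections depend on at most $s+1188$ parameters. Hence the curves that cannot be reconstructed have codimension at least $d(d+9)/6-1188$. A family of such curves whose monodromy is transitive on the inflection points has dimension $O((\log d)^3)$.
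\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Fix an integer $d\ge 3$ and an algebraically closed field $k$ whose characteristic is either zero or larger than $d(d-1)$. Let $\sU_d$ be the variety of smooth plane curves of degree $d$; it has dimension $d(d+3)/2$. For a point $a$ of a curve $C\in\sU_d$, let $\ell_a$ be the tangent line at $a$ and let $w(a)+2$ be the intersection multiplicity of $\ell_a$ and $C$ at $a$. If the \emph{weight} $w(a)$ is positive, then $a$ is an \emph{inflection point} and $\ell_a$ is an \emph{inflection line}. The \emph{configuration of inflection lines} of $C$ is the zero-cycle
\[
\fl(C)=\sum_{a\in C} w(a)\,[\ell_a]
\]
on the dual plane; it has degree $3d(d-2)$. We call $C$ \emph{reconstructible} if no other curve in $\sU_d$ has the same configuration. The curves that are not reconstructible form a constructible subset $\sN_d\subset\sU_d$.

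Pacini and Testa asked whether a smooth plane curve of degree $d$ can be recovered from its inflection lines \cite{PT1,PT2}. We study the following form of their problem.
\begin{equation}\label{eq:que}\tag{$\mathscr{R}_d$}
\text{\emph{How large can a family of non-reconstructible curves of degree $d$ be?}}
\end{equation}
To say that the general curve is reconstructible is to say that $\sN_d$ has codimension at least one. For large $d$ we prove much more. A \emph{common inflection} of two curves is an inflection point of both at which their tangent lines agree.
\begin{enumerate}
\item[(A)] The pairs $(C,D)\in\sU_d\times\sU_d$ with $\fl(C)=\fl(D)$ and with at most $s$ common inflections form a set of dimension at most $s+1188$ (Corollary~\ref{cor:pairs}). In particular, the pairs with no common inflection have dimension bounded independently of $d$.
\item[(B)] The dimension of $\sN_d$ is at most $d^2/3+1188$. Thus the general member of \emph{every} irreducible subvariety of $\sU_d$ of codimension less than $d(d+9)/6-1188$ is reconstructible (Corollary~\ref{cor:pairs}).
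\item[(C)] Let $Y\subset\sU_d$ be an irreducible subvariety whose monodromy is transitive on the inflection points. If $\dim Y\ge 162\,(\log_2(12d^2))^3$, then the general member of $Y$ is reconstructible (Theorem~\ref{thm:trans}).
\end{enumerate}
Inflection points of any weight are allowed throughout. If we forget the multiplicities and keep only the set of inflection lines, then (A) and (B) still hold with $O(d^{4/3})$ in place of $1188$ (Proposition~\ref{prop:sets}).

These are results about large degrees: the bound on the codimension in (B) is positive only for $d\ge 81$, and we have not optimized the constants. We do not determine $\sN_d$, and we do not know whether the term $s$ can be removed from (A).

\subsubsection*{Previous work}
Caporaso and Sernesi recovered a general quartic from its bitangents \cite{CS}, and Lehavi did so for every smooth quartic \cite{L}. For general curves of degree at least five, the bitangent problem is settled in \cite{CS} by B\'ezout's theorem applied to the dual curves. That argument does not apply to inflection lines: two dual curves meet in about $d^4$ points, while each has only about $3d^2$ cusps.

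Pacini and Testa treated degrees three and four. They reconstructed all smooth cubics, and general quartics with one inflection point given \cite{PT1}, and they studied quartics with at least eight hyperinflection points \cite{PT2}. Our starting point is their theorem that a general quartic is determined by its inflection lines alone \cite{PT3}. They compare a quartic also with singular ones, using limit configurations in the Hilbert scheme, whereas we compare only smooth curves. Their proof relies on the two classical contravariants that cut out the inflection lines of a quartic. We use a different method.

\subsubsection*{Methods}
In a general pencil of curves of degree $d$, the inflection points trace a curve of degree $6(d-1)$ and the inflection lines trace a curve of degree $3d(d-2)$. So for large $d$ the lines have much larger height than the points. But the height of a line is at most the sum of the heights of any two distinct points on it. This suggests that an inflection line has no room for a second inflection point.

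Special families can have very singular fibers, and their inflection lines can have small height. We show that a family with enough parameters always contains curves along which this does not happen. There are three steps.
\begin{enumerate}
\item We express the heights of the inflection points and lines in terms of the curvature along the components of the singular fibers.
\item We compare the curvature with a vertical divisor $\Gamma$ that measures the scale below which the curve looks like a single smooth branch. Arbitrary fibers are allowed here, including non-reduced ones.
\item In large characteristic, we attach to a smooth curve of any degree an auxiliary smooth curve of \emph{bounded} degree, a Frobenius root of a power of its equation. If the auxiliary curve is constant along a one-parameter family, then $\Gamma$ is large.
\end{enumerate}
For (A) the auxiliary curves have degree $33$, and $1188$ is the number of parameters of two such curves. The results in characteristic zero follow by reduction modulo $p$.

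Some of the ingredients come from elsewhere. The coefficients of $\Gamma$ are a non-archimedean version of Smale's invariant $\gamma$ from the study of Newton's method \cite{Sm}. Frobenius roots belong to the theory of test ideals \cite{BMS}. The estimate in Lemma~\ref{lem:gamma} is modelled on the comparison of test ideals with multiplier ideals \cite{HY}. The proof of Lemma~\ref{lem:root} is a Griffiths--Dwork reduction, and Bhatt and Singh use the Jacobian ideal in a closely related way \cite{BS}. We prove the statements we need.

\subsubsection*{Outline}
Sections~\ref{sec:heights}, \ref{sec:local} and~\ref{sec:frob} carry out the three steps, ending with the height inequality of Proposition~\ref{prop:key}. In Section~\ref{sec:rec} we bound the dimension of the set of $r$-tuples of curves with the same configuration (Theorem~\ref{thm:main}) and deduce our answers to Question~\eqref{eq:que}.

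\section{Heights of inflection points and inflection lines}\label{sec:heights}

Let $B$ be a smooth connected projective curve over $k$, with function field $K$. A point $a\in\PP^n(K)$ defines a morphism $B\to\PP^n$. Its \emph{height} $h(a)$ is the degree of the pull-back of $\sO(1)$. We have $h(a)\ge0$, with equality exactly when $a$ is defined over $k$. Lines and plane curves over $K$ are points of projective spaces, so they also have heights.

\begin{Lem}\label{lem:join}
If $\ell$ is the line through two distinct points $a,b\in\PP^2(K)$, then $h(\ell)\le h(a)+h(b)$.
\end{Lem}

\begin{proof}
The coordinates of $a$ and $b$ are sections of line bundles of degrees $h(a)$ and $h(b)$. Their $2\times2$ minors are sections of the tensor product, they are not all zero, and they are coordinates of $\ell$.
\end{proof}

Let $C$ be a smooth plane curve of degree $d$ over $K$ whose inflection points are all $K$-rational.

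\begin{Def}
The total heights of the inflection points and of the inflection lines of $C$ are
\[
P(C)=\sum_a w(a)\,h(a)
\qquad\text{and}\qquad
\Lambda(C)=\sum_a w(a)\,h(\ell_a).
\]
\end{Def}

The number $\Lambda(C)$ depends only on $\fl(C)$. We now express both numbers as intersection numbers.

Choose an equation $F(x,y,z)$ of $C$ whose coefficients are sections, with no common zero, of a line bundle on $B$ of degree $h(C)$. It defines an integral surface in $\PP^2\times B$. For $1\le j\le d$, the \emph{$j$-th polar form} $F^{(j)}(\mathbf x;\mathbf u)$ is the coefficient of $\lambda^j$ in $F(\mathbf x+\lambda\mathbf u)$. It is a form of degree $j$ in $\mathbf u$. Its coefficients are, up to non-zero constants, the partial derivatives of $F$ of order $j$. By Euler's identity and the smoothness of $C$, they have no common zero on $C$.

Let $X$ be a smooth projective resolution of the surface on which, for every $j$, these derivatives generate an invertible ideal $\sO_X(-D_j)$. Denote the projections by $\pi\colon X\to B$ and $\varphi\colon X\to\PP^2$. The divisors $D_j$ are \emph{vertical}, that is, supported on fibers of $\pi$. Let $H$ be the class of $\varphi^*\sO(1)$ and let $M$ be the pull-back of the line bundle on $B$ chosen above. The $j$-th polar form defines a morphism $\mu_j$ from $X$ to the projective space of ternary forms of degree $j$. The pull-back of the hyperplane class is the nef class
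\begin{equation}\label{e:Nj}
N_j=(d-j)H+M-D_j .
\end{equation}
The morphism $\mu_1$ is the Gauss map, and we write $L=N_1$.

Let $(\xi,\eta,1)$ be the generic point of $C$. Put $\sigma=d\eta/d\xi=-F_x/F_y$, where derivations of $K(C)$ are always $K$-linear. The Hessian determinant satisfies the classical identity
\begin{equation}\label{e:hess}
\Hess(F)(\xi,\eta,1)=(d-1)^2\,F_y(\xi,\eta,1)^3\,\frac{d\sigma}{d\xi},
\end{equation}
so it cuts the divisor $\sum w(a)\,a$ on $C$. Let $W$ be the closure of this divisor in $X$. As a section of $3(d-2)H+3M$, the Hessian has divisor $W+R$ with $R$ vertical. We define the vertical divisor
\[
A=3D_1-R .
\]

\begin{Lem}\label{lem:formulas}
The following identities hold:
\[
H^2=h(C),\qquad H\cdot L=H^2+L^2,\qquad
P(C)=3L^2+A\cdot H,\qquad \Lambda(C)=A\cdot L-3H^2 .
\]
\end{Lem}

\begin{proof}
The first identity is a computation on $\PP^2\times B$. For the second, the point and the tangent line give a filtration of $\sO_X^3$ by subbundles. Its graded pieces have classes $-H$, $H-L$ and $L$. The identity is the vanishing of $c_2(\sO_X^3)$.

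By \eqref{e:Nj} we have $W\sim 3L-3H+A$. Since $P(C)=H\cdot W$ and $\Lambda(C)=L\cdot W$, the last two identities follow from the second.
\end{proof}

\section{Local analysis of the singular fibers}\label{sec:local}

In this section and the next, $k$ has characteristic $p>d(d-1)$. We keep the notation of Section~\ref{sec:heights}.

\begin{Def}
Let $\Gamma$ be the vertical $\mathbb{Q}$-divisor
\[
\Gamma=\max_{2\le j\le d}\ \frac{D_1-D_j}{j-1},
\]
where the maximum is taken coefficient by coefficient.
\end{Def}

Fix a vertical prime divisor $E$, with valuation $v$ and valuation ring $\sO_E\subset K(C)$. Denote by $\alpha$, $\gamma$ and $\delta_j$ the coefficients of $E$ in $A$, $\Gamma$ and $D_j$. We extend $v$ to polynomials by taking the minimum over the coefficients.

\begin{Lem}\label{lem:der}
Let $f\in\sO_E$ be a function whose restriction to $E$ is not constant, and suppose that $[K(C):K(f)]<p$. Then $v(dg/df)\ge v(g)$ for all $g\in K(C)$.
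\end{Lem}

\begin{proof}
Let $b=\pi(E)$ and let $\varpi$ be a uniformizer of $B$ at $b$. The residue of $f$ is transcendental over $k$, so $\sO_E\cap K(f)$ is the localization of $\sO_{B,b}[f]$ at $(\varpi)$. The derivation $\partial=d/df$ preserves this ring and kills $\varpi$. It therefore extends to the completion $R_0$ of this ring.

The completion $\widehat\sO_E$ has degree less than $p$ over $R_0$, so the extension is tamely ramified. Hence $\widehat\sO_E=R_1[\tau]$, where $R_1$ is \'etale over $R_0$ and $\tau$ is a uniformizer with $\tau^n=\varepsilon\varpi$, for some $n<p$ and $\varepsilon\in R_1^\times$. The derivation extends uniquely to $R_1$ and to the fraction field of $\widehat\sO_E$. By uniqueness, the extension agrees with $d/df$ on $K(C)$. Since $\partial\tau/\tau=\partial\varepsilon/(n\varepsilon)$ lies in $R_1$, every fractional ideal $\tau^i\widehat\sO_E$ is preserved by $\partial$.
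\end{proof}

Trivialize the line bundle on $B$ near $\pi(E)$, so that $F$ has coefficients in $\sO_E$. The divisors $A$ and $D_j$ do not depend on the coordinates of $\PP^2$. After a general linear change of coordinates over $k$, we may assume that
\begin{itemize}
\item $\xi,\eta,\sigma$ lie in $\sO_E$, and $v(F_y(\xi,\eta,1))=\delta_1$;
\item if $H\cdot E>0$, then $\xi$ is not constant on $E$;
\item if $L\cdot E>0$, then $\sigma$ is not constant on $E$.
\end{itemize}
Indeed, $\xi$ and $\sigma$ are the compositions of $\varphi$ and $\mu_1$ with projections from general points. By \eqref{e:hess},
\begin{equation}\label{e:alpha}
\alpha=v(d\xi/d\sigma).
\end{equation}

\begin{Lem}\label{lem:sign}
If $H\cdot E>0$, then $\alpha\le0$. If $L\cdot E>0$, then $\alpha\ge0$.
\end{Lem}

\begin{proof}
The functions $\xi$ and $\sigma$ have degree at most $d(d-1)<p$ on $C$. In the first case Lemma~\ref{lem:der} gives $v(d\sigma/d\xi)\ge v(\sigma)\ge0$. In the second it gives $v(d\xi/d\sigma)\ge v(\xi)\ge 0$.
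\end{proof}

We now use coordinates adapted to the generic point and its tangent line. The substitution
\begin{equation}\label{e:subst}
(x,y,z)=(\xi Z+U,\ \eta Z+\sigma U+V,\ Z)
\end{equation}
is invertible over $\sO_E$. It turns $F$ into $\sum_{i=1}^d g_i(U,V)Z^{d-i}$, where $g_i$ is a form of degree $i$ and $g_1=F_y(\xi,\eta,1)\,V$. In these coordinates the $j$-th polar form at the generic point is
\begin{equation}\label{e:polar}
\sum_{i=1}^j\binom{d-i}{j-i}\,g_i(U,V)\,Z^{j-i}.
\end{equation}
The binomial coefficients are non-zero in $k$, so $\delta_j=\min_{i\le j}v(g_i)$. It follows that $\gamma\ge0$ and that
\begin{equation}\label{e:taylor}
v(g_i)\ge\delta_1-(i-1)\gamma\qquad\text{for }1\le i\le d.
\end{equation}

\begin{Lem}\label{lem:local}
The inequality $\gamma\,(L-\Gamma)\cdot E\le 2\alpha\, L\cdot E$ holds.
\end{Lem}

\begin{proof}
The right-hand side is non-negative by Lemma~\ref{lem:sign}, so we may assume $\gamma>0$. Choose $j\ge2$ with $\delta_j=\delta_1-(j-1)\gamma$. The divisor $\Gamma-(D_1-D_j)/(j-1)$ is effective and does not contain $E$. Using \eqref{e:Nj} and the nefness of $H$ and $N_j$, we find
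\begin{equation}\label{e:GE}
\Gamma\cdot E\ \ge\ \frac{(D_1-D_j)\cdot E}{j-1}\ \ge\ \frac{N_j\cdot E-L\cdot E}{j-1}\ \ge\ -L\cdot E.
\end{equation}
This proves the lemma if $L\cdot E=0$. Assume from now on that $L\cdot E>0$.

By \eqref{e:taylor} we have $v(g_i)>\delta_j$ for $i<j$, and therefore $v(g_j)=\delta_j$. There are two cases.

\smallskip
\noindent\emph{Case 1: $v(\partial_Ug_j)>\delta_j$.} Divide the form \eqref{e:polar} by an element of valuation $\delta_j$ and reduce modulo the maximal ideal of $\sO_E$. Since $j<p$, the result is a non-zero multiple of $V^j$. The same operation on the first polar form gives a non-zero multiple of $V$. Undoing \eqref{e:subst}, we see that $\mu_j|_E$ is the composition of $\mu_1|_E$ with the map raising a linear form to its $j$-th power. Hence $N_j\cdot E=jL\cdot E$, and \eqref{e:GE} gives $\Gamma\cdot E\ge L\cdot E$. The left-hand side in the statement is then at most $0$.

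\smallskip
\noindent\emph{Case 2: $v(\partial_Ug_j)=\delta_j$.} Let $\partial=d/d\sigma$ act on the coefficients of
\[
g(U,V)=F(\xi+U,\ \eta+\sigma U+V,\ 1)=g_1+\dots+g_d .
\]
Since $\partial\eta=\sigma\,\partial\xi$, the chain rule gives $\partial g=(\partial\xi)\,\partial_Ug+V_0$, where $V_0=U\,\partial_Vg$. The part of degree $j-1$ of this identity is
\[
(\partial\xi)\,\partial_Ug_j=\partial g_{j-1}-U\,\partial_Vg_{j-1}.
\]
The left-hand side has valuation $\alpha+\delta_j$, by \eqref{e:alpha}. The right-hand side has valuation at least $v(g_{j-1})\ge\delta_j+\gamma$, by Lemma~\ref{lem:der} and \eqref{e:taylor}. Hence $\alpha\ge\gamma$. Since $(L-\Gamma)\cdot E\le 2L\cdot E$ by \eqref{e:GE}, the lemma follows.
\end{proof}

\begin{Prop}\label{prop:bounds}
We have $P(C)\le 3L^2$ and $\Lambda(C)\ge\frac12\,\Gamma\cdot L-3H^2$.
\end{Prop}

\begin{proof}
Lemma~\ref{lem:sign} gives $A\cdot H\le0$. Summing Lemma~\ref{lem:local} over all $E$ gives $\Gamma\cdot L-\Gamma^2\le 2A\cdot L$. A vertical divisor has non-positive self-intersection \cite[Theorem~9.1.23]{Liu}, so $\Gamma\cdot L\le2A\cdot L$. Now apply Lemma~\ref{lem:formulas}.
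\end{proof}

\section{Frobenius roots of ternary forms}\label{sec:frob}

We now look for a lower bound on $\Gamma\cdot L$. Consider the differential operator
\[
\sD=(\partial_x\,\partial_y\,\partial_z)^{p-1}.
\]
It sends $(x^ay^bz^c)^p(xyz)^{p-1}$ to $-(x^ay^bz^c)^p$ and kills all other monomials. It also kills every partial derivative, since $\partial_x^p=\partial_y^p=\partial_z^p=0$.

\begin{Lem}\label{lem:root}
Let $\Omega\supset k$ be an algebraically closed field and let $F$ be the equation of a smooth plane curve of degree $d$ over $\Omega$. Let $e,m$ be positive integers with
\begin{equation}\label{e:range}
m<p\qquad\text{and}\qquad (m+2)d\le p(e+3)+2 .
\end{equation}
There is a form $Q$ with coefficients in $k$ such that $\sD(QF^m)$ is the $p$-th power of the equation of a smooth curve of degree $e$.
\end{Lem}

\begin{proof}
For $0\le i\le m$, let $T_i$ be the image of the $\Omega$-linear map $Q\mapsto\sD(QF^i)$ on the forms of degree $p(e+3)-3-id$. The space $T_0$ consists of all forms of degree $e$ in $x^p,y^p,z^p$, and it contains every $T_i$.

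We claim that $T_{i-1}\subset T_i$ for $1\le i\le m$. Let $Q$ have degree $p(e+3)-3-(i-1)d$, which is at least $3d-5$ by \eqref{e:range}. The derivatives $F_x,F_y,F_z$ are a regular sequence of forms of degree $d-1$, so their ideal contains all forms of degree at least $3d-5$. Write $Q=Q_1F_x+Q_2F_y+Q_3F_z$. Since $\sD$ kills partial derivatives,
\[
i\,\sD(QF^{i-1})=\sD\bigl(Q_1\partial_xF^i+Q_2\partial_yF^i+Q_3\partial_zF^i\bigr)
=-\sD\bigl((\partial_xQ_1+\partial_yQ_2+\partial_zQ_3)F^i\bigr).
\]
As $i<p$, the claim follows. Thus $T_m=T_0$.

Consequently, the forms $Q$ with $\sD(QF^m)=G_1(x^p,y^p,z^p)$ and $G_1=0$ smooth are a non-empty Zariski open set. This set contains a form with coefficients in the infinite field $k$. Taking $p$-th roots of the coefficients of $G_1$ preserves smoothness and gives the required equation.
\end{proof}

\begin{Lem}\label{lem:gamma}
In the setting of Section~\ref{sec:local}, let $0<m<p$. Suppose that $\sD(QF^m)=c\,G^p$, where $c\ne0$ is a scalar, $Q$ and $G$ are forms with coefficients in $k$, and $G=0$ is a smooth curve. Then
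\[
(3p-m)\,\Gamma\cdot L\ \ge\ m(d-2)(H^2+L^2).
\]
\end{Lem}

\begin{proof}
The scalar $c$ is a form of degree $m$ over $k$ in the coefficients of $F$. It therefore defines a section of $mM$, whose divisor $\Delta$ is vertical.

Fix a vertical prime divisor $E$ and use the coordinates \eqref{e:subst}. Define a valuation $\nu$ on $K(C)[U,V,Z]$ by
\[
\nu\Bigl(\sum c_{ijl}\,U^iV^jZ^l\Bigr)=\min\,\bigl(v(c_{ijl})+(i+j)\gamma\bigr).
\]
We have $\nu(Q)\ge0$, and $\nu(F)\ge\delta_1+\gamma$ by \eqref{e:taylor}. Let $e$ be the degree of $G$. The curve $G=0$ is smooth over the residue field of $\sO_E$, so one of the coefficients of $Z^e$, $UZ^{e-1}$, $VZ^{e-1}$ in $G$ is a unit. Thus $\nu(G)\le\gamma$.

The operator $\sD$ is a polynomial in $\partial_U,\partial_V,\partial_Z$ with coefficients in $\sO_E$. Since $\partial_U^p=\partial_V^p=0$, it lowers $\nu$ by at most $2p\gamma$. Therefore
\[
v(c)+p\gamma\ \ge\ \nu(c\,G^p)\ \ge\ m(\delta_1+\gamma)-2p\gamma .
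\]
This holds for every $E$, so the divisor $\Delta+(3p-m)\Gamma-mD_1$ is effective. Intersect it with the nef class $L$. By \eqref{e:Nj} and Lemma~\ref{lem:formulas},
\[
(3p-m)\,\Gamma\cdot L\ \ge\ m\,(D_1-M)\cdot L=m\bigl((d-1)H-L\bigr)\cdot L=m\bigl((d-1)H^2+(d-2)L^2\bigr).
\]
The statement follows since $H^2\ge0$.
\end{proof}

In the next proposition, the size of the set $\Sigma$ does not depend on $d$.

\begin{Prop}\label{prop:key}
Let $\Omega\supset k$ be an algebraically closed field, let $C$ be a smooth plane curve of degree $d$ over $\Omega$, and let $t\ge2$ be an integer. There is a set $\Sigma\subset\Omega$ of at most $27t(6t-1)$ elements with the following property. Let $k(\Sigma)\subset k'\subset K\subset\Omega$ be fields, with $k'$ algebraically closed and $K$ a function field in one variable over $k'$. If $C$ and its inflection points are defined over $K$, then the heights relative to $K/k'$ satisfy
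\[
\Lambda(C)\ \ge\ t\,P(C)+3(t-1)\,h(C).
\]
\end{Prop}

\begin{proof}
Put $e=18t-3$. Plane curves of degree $e$ form a projective space of dimension $e(e+3)/2=27t(6t-1)$. If $d\le e$, let $\Sigma$ be a set of affine coordinates of $C$ itself. Then $C$ is defined over $k'$ and all the heights vanish.

Suppose that $d>e$ and set
\[
m=\left\lceil\frac{18tp}{d+6t-2}\right\rceil .
\]
We check \eqref{e:range}. First, $18t/(d+6t-2)\le 18t/(24t-5)\le 36/43$, so $m<p$. Next, $d+6t-2\le2d$ and $18t(6t-2)\ge360$, so
\[
(m+2)d\ \le\ 18tp-\frac{18t(6t-2)\,p}{d+6t-2}+3d\ \le\ 18tp-180(d-1)+3d\ \le\ p(e+3).
\]
Let $F$ be an equation of $C$ with one coefficient equal to $1$. By Lemma~\ref{lem:root} we can write $\sD(QF^m)=c\,G^p$, where $c\neq 0$, the form $Q$ is defined over $k$, and $G$ defines a smooth curve of degree $e$ and has one coefficient equal to $1$. Let $\Sigma$ be the set of the other coefficients of $G$.

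Given $k'$ and $K$, both $Q$ and $G$ are defined over $k'$. We may therefore apply Lemma~\ref{lem:gamma} with $k'$ as the ground field. The choice of $m$ gives $m(d-2)\ge6t(3p-m)$. Since $H^2+L^2\ge0$, we obtain $\Gamma\cdot L\ge6t(H^2+L^2)$. Proposition~\ref{prop:bounds} now gives
\[
\Lambda(C)\ \ge\ 3tL^2+3(t-1)H^2\ \ge\ t\,P(C)+3(t-1)\,h(C). \qedhere
\]
\end{proof}

\section{The reconstruction of plane curves of large degree}\label{sec:rec}

We first choose a suitable one-parameter family inside a family of large dimension.

\begin{Lem}\label{lem:slice}
Assume that $k$ has characteristic $p>d(d-1)$. Let $Y\subset\sU_d^r$ be an irreducible subvariety, let $\Omega$ be an algebraic closure of $k(Y)$, and let $(C_1,\dots,C_r)$ be the generic member of $Y$. Let $\sS$ be a set of inflection lines of these curves and let $t\ge2$ be an integer. Suppose that
\[
\dim Y>|\sS|+27rt(6t-1).
\]
Then there are an algebraically closed field $k'\supset k$ and a function field in one variable $K/k'$, contained in $\Omega$, over which the curves $C_i$ and their inflection points are defined, such that
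\begin{enumerate}
\item $h(\ell)\le h(a)$ whenever $\ell\in\sS$ and $a\in\ell$ is an inflection point of one of the $C_i$;
\item $\sum_i\Lambda(C_i)>t\sum_iP(C_i)$.
\end{enumerate}
\end{Lem}

\begin{proof}
Choose a line $\ell_\infty$ defined over $k$ that contains no inflection point of any $C_i$. For each $\ell\in\sS$, take an affine coordinate of the point $\ell\cap\ell_\infty$ on $\ell_\infty$. For each $C_i$, take the set $\Sigma$ of Proposition~\ref{prop:key}. Altogether these are fewer than $\dim Y$ elements of $\Omega$. So they lie in an algebraically closed subfield $k'\supset k$ over which $\Omega$ has transcendence degree one.

Let $K$ be the field of definition over $k'$ of the curves $C_i$ and of their inflection points. It is finitely generated over $k'$, and $\Omega$ is algebraic over it. Hence $K$ is a function field in one variable over $k'$.

For $\ell\in\sS$, the point $\ell\cap\ell_\infty$ has height zero and is not an inflection point, so Lemma~\ref{lem:join} gives (1). The curves $C_i$ are not all defined over $k'$, since $k'\ne\Omega$. Thus some $h(C_i)$ is positive, and Proposition~\ref{prop:key} gives (2).
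\end{proof}

From now on the characteristic of $k$ is again zero or larger than $d(d-1)$. We write $n=3d(d-2)$.

\begin{Def}
A \emph{marking} of $(C_1,\dots,C_r)\in\sU_d^r$ consists of lines $\ell_1,\dots,\ell_n$ and, for each $i$, a list $a_{i1},\dots,a_{in}$ of the inflection points of $C_i$, repeated according to their weights, such that $\ell_j$ is tangent to $C_i$ at $a_{ij}$. A \emph{coincidence line} of the marking is a line $\ell_j$ for which $a_{1j}=\dots=a_{rj}$.
\end{Def}

A marking exists if and only if $\fl(C_1)=\dots=\fl(C_r)$.

\begin{Thm}\label{thm:main}
Let $r\ge2$ and $s\ge0$. The $r$-tuples in $\sU_d^r$ that admit a marking with at most $s$ distinct coincidence lines form a constructible set of dimension at most
\[
s+27r^2(6r-1).
\]
\end{Thm}

\begin{proof}
Tuples together with such a marking are described by polynomial equations and inequations with integer coefficients. By Chevalley's theorem, the set in the statement is a fiber of a constructible set over $\operatorname{Spec}\mathbb{Z}$. Its dimension in characteristic zero equals its dimension in characteristic $p$ for almost all $p$. We may therefore assume that $k$ has characteristic $p>d(d-1)$.

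Suppose that the set contains an irreducible locally closed subvariety $Y$ of dimension larger than $s+27r^2(6r-1)$. Choose a marking of its geometric generic member whose set $\sS$ of coincidence lines has at most $s$ elements. Apply Lemma~\ref{lem:slice} with $t=r$. For every $j$ we have
\[
h(\ell_j)\le h(a_{1j})+\dots+h(a_{rj}).
\]
Indeed, if two of the points $a_{1j},\dots,a_{rj}$ are distinct, this follows from Lemma~\ref{lem:join}. Otherwise $\ell_j$ lies in $\sS$, and it follows from Lemma~\ref{lem:slice}(1).

Summing over $j$, we find that the common value of the $\Lambda(C_i)$ is at most $\sum_iP(C_i)$. Hence $\sum_i\Lambda(C_i)\le r\sum_iP(C_i)$, which contradicts Lemma~\ref{lem:slice}(2).
\end{proof}

Suppose that $a$ is a common inflection of two distinct curves $C,D\in\sU_d$, with weights $w_C(a)$ and $w_D(a)$. Both curves are locally graphs over the common tangent line, so they meet at $a$ with multiplicity at least $2+\min(w_C(a),w_D(a))$. B\'ezout's theorem gives
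\begin{equation}\label{e:bezout}
\sum_{a\text{ common inflection}}\bigl(2+\min(w_C(a),w_D(a))\bigr)\ \le\ d^2 .
\end{equation}

\begin{Cor}\label{cor:pairs}
The pairs $(C,D)\in\sU_d^2$ with $\fl(C)=\fl(D)$ and with at most $s$ common inflections form a set of dimension at most $s+1188$. Moreover,
\[
\dim\sN_d\ \le\ \frac{d^2}{3}+1188 .
\]
If $Y\subset\sU_d$ is irreducible of codimension less than $d(d+9)/6-1188$, then the general member of $Y$ is reconstructible.
\end{Cor}

\begin{proof}
Every coincidence line of a marking of $(C,D)$ is the tangent line at a common inflection. So the first statement follows from Theorem~\ref{thm:main} with $r=2$. By \eqref{e:bezout}, distinct curves have at most $d^2/3$ common inflections. Projecting to the first factor gives the bound on $\dim\sN_d$. The last statement follows because $d(d+3)/2-d^2/3=d(d+9)/6$.
\end{proof}

The multiplicities of the inflection lines can be forgotten at a small cost.

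\begin{Prop}\label{prop:sets}
Let $t\ge2$ be an integer. The pairs $(C,D)\in\sU_d^2$ with the same set of inflection lines and with at most $s$ common inflections form a set of dimension at most
\[
s+\frac{6d^2}{t}+54t(6t-1).
\]
For $t=\lceil d^{2/3}\rceil$ this is $s+O(d^{4/3})$. In particular, the curves of $\sU_d$ that are not determined by their set of inflection lines form a set of dimension at most $d^2/3+O(d^{4/3})$.
\end{Prop}

\begin{proof}
As in Theorem~\ref{thm:main}, we may assume that the characteristic is positive. Let $(C,D)$ be the geometric generic member of an irreducible family of such pairs of larger dimension. Denote by $n_C(\ell)$ and $n_D(\ell)$ the multiplicities of a line $\ell$ in $\fl(C)$ and $\fl(D)$. Let $\sS$ consist of the tangent lines at the common inflections and of the lines with $n_C(\ell)\ge t$ or $n_D(\ell)\ge t$. Then $|\sS|\le s+2n/t\le s+6d^2/t$, so Lemma~\ref{lem:slice} applies with $r=2$.

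For each inflection line $\ell$, let $a_\ell$ be a point of least height among the inflection points of $C$ with tangent line $\ell$. Define $b_\ell$ in the same way for $D$. If $\ell\in\sS$, then $h(\ell)\le h(a_\ell)$. Otherwise $a_\ell\ne b_\ell$ and $n_C(\ell)\le t-1$, and we use Lemma~\ref{lem:join}. In both cases
\[
n_C(\ell)\,h(\ell)\le n_C(\ell)\,h(a_\ell)+(t-1)\,h(b_\ell).
\]
Summing over $\ell$ gives $\Lambda(C)\le P(C)+(t-1)P(D)$. Adding the inequality with $C$ and $D$ exchanged, we contradict Lemma~\ref{lem:slice}(2). The last statement follows from \eqref{e:bezout}.
\end{proof}

Finally, we use monodromy to remove the term $s$. Let $Y\subset\sU_d$ be an irreducible subvariety and let $\Omega$ be an algebraic closure of $k(Y)$. We say that $Y$ has \emph{transitive monodromy} if $\operatorname{Aut}(\Omega/k(Y))$ acts transitively on the inflection points of the generic member of $Y$.

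\begin{Exa}
Let $Y$ be the set of smooth members of a linear system of curves of degree $d$. Suppose that $Y$ is not empty and that every subscheme of length $3$ of a line imposes independent conditions on the system. Consider the triples $(C,a,\ell)$ with $C$ in the system and $\ell$ meeting $C$ with multiplicity at least $3$ at $a$. They form a projective bundle over the flag variety, which is irreducible. Hence $Y$ has transitive monodromy.
\end{Exa}

\begin{Thm}\label{thm:trans}
Let $Y\subset\sU_d$ be an irreducible subvariety with transitive monodromy. If
\[
\dim Y\ \ge\ 162\,\bigl(\log_2(12d^2)\bigr)^3,
\]
then the general member of $Y$ is reconstructible.
\end{Thm}

\begin{proof}
The bound on $\dim Y$ forces $d\ge6$, so $d^2\le n/2$. Suppose that the conclusion fails. Since $\sN_d$ is constructible, the generic member $C$ of $Y$ has the same configuration as a smooth curve $D\ne C$ defined over $\Omega$. Choose a marking of $(C,D)$, with lists $a_1,\dots,a_n$ and $b_1,\dots,b_n$. Put $J=\{j: a_j=b_j\}$. By \eqref{e:bezout}, we have $|J|\le d^2\le n/2$.

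Let $\mathfrak G$ be the group of the permutations $\tau$ of $\{1,\dots,n\}$ for which some $\theta\in\operatorname{Aut}(\Omega/k(Y))$ satisfies $\theta(a_j)=a_{\tau(j)}$ for all $j$. This group is transitive. For such $\tau$ and $\theta$, the curve $\theta(D)$ has the same configuration as $C$. Placing $\theta(b_j)$ in position $\tau(j)$ gives a marking of $(C,\theta(D))$ with the same list for $C$. Its two lists agree exactly at the indices in $\tau(J)$.

For any set $J'$ of indices, the average of $|J'\cap\tau(J)|$ over $\tau\in\mathfrak G$ is $|J'|\,|J|/n\le|J'|/2$. Put $r=1+\lceil\log_2(3d^2)\rceil$, so that $2^{r-1}>n$. We can then choose $\tau_2,\dots,\tau_r\in\mathfrak G$, one after the other, such that $\tau_2(J)\cap\dots\cap\tau_r(J)$ is empty. The curve $C$ and the corresponding conjugates of $D$ form an $r$-tuple that has a marking with no coincidence line.

Thus the generic point of $Y$ lies in the first projection of the set of Theorem~\ref{thm:main} with $s=0$. Since $r\le\log_2(12d^2)$, we conclude that
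\[
\dim Y\ \le\ 27r^2(6r-1)\ <\ 162\,\bigl(\log_2(12d^2)\bigr)^3,
\]
contrary to the hypothesis.
\end{proof}

\end{document}
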